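\documentclass{amsbook}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\A}{\mathcal A}
\newcommand{\Ai}{\mathcal A_\infty}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dira}{\partial\!\!\!/}
\newcommand{\Trs}{\operatorname{Tr}^{\sigma}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{section}{chapter}
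\numberwithin{equation}{chapter}

\begin{document}
\frontmatter
\title{Gluing of Eta-Forms and Non-Additivity of Index Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J28 (19K56, 53D12, 46L87, 58J32)}
\keywords{Dirac operator, eta-form, gluing formula, Maslov index, higher index theory}

\begin{abstract}
We prove a gluing formula for the eta-forms of families of Dirac operators over a
$C^*$-algebra, for fibres of any dimension. It applies to the eta-forms of Bismut and
Cheeger and to the higher eta-invariants of Lott. The defect in the formula is twice the
Chern character of a $K$-theoretic Maslov index of Cauchy data. We also show that this
Maslov index measures, integrally in $K$-theory, the non-additivity of index classes of
manifolds with boundary. This confirms a conjecture of Bunke and Koch for invertible
boundary families.
\end{abstract}

\maketitle
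\tableofcontents
\mainmatter

\chapter*{Introduction}

We solve two gluing problems for families of Dirac operators with coefficients in a
$C^*$-algebra. The first asks how the $\eta$-form behaves when the fibres are cut along a
hypersurface. The second asks by how much the index class fails to be additive when two
manifolds are glued along parts of their boundaries. Both answers are given by a Maslov
index with values in $K$-theory.

For a single operator with complex coefficients the answers are classical. Wall \cite{wall}
expressed the non-additivity of the signature by the Maslov index of three Lagrangian
subspaces. Bunke \cite{bu} proved a gluing formula for the $\eta$-invariant and extended
Wall's theorem to Dirac operators. Other proofs of the gluing formula are due to
Wojciechowski \cite{wo}, Dai and Freed \cite{df}, and Br\"uning and Lesch \cite{bl}. Kirk
and Lesch \cite{kl} identified its integer term as a triple index of Calder\'on projections.

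The analogues of the $\eta$-invariant in higher degree are the $\eta$-forms of Bismut and
Cheeger \cite{bc} and the higher $\eta$-invariants of Lott \cite{lo1}. To our knowledge their
gluing problem has been treated only for fibres of dimension one. Bunke and Koch \cite{bk}
expressed the Chern character of a family Maslov index by the $\eta$-forms of three
intervals. They conjectured that this index governs the non-additivity of the family index
for manifolds with cylindric ends. Wahl \cite{wa} extended their formula to modules over a
$C^*$-algebra, deduced a gluing formula on the circle, and predicted that her Maslov index
and $\eta$-forms would occur in the gluing of higher $\eta$-invariants in general. The known
gluing formulas for index classes \cite{dz}, \cite{lp} concern cuts along closed
hypersurfaces, where Wall's correction term does not arise.

\medskip

We describe the objects that enter the results. Let $\A$ be a unital $C^*$-algebra with a
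smooth subalgebra $\Ai$, and let $M\to X$ be a bundle of closed manifolds. Let $D$ be a family
of selfadjoint Dirac operators on the fibres, twisted by an $\A$-vector bundle, and let $A$
be an associated superconnection with $\eta$-form $\eta(A)$. The case $\A=\mathbb C$ is that
of Bismut and Cheeger. Lott's case is that where $X$ is a point and $\A$ is the reduced
$C^*$-algebra of a group.

Cut the fibres along a hypersurface $N$, near which all data are products. A
pseudodifferential Lagrangian projection $P$ on $N$ defines a boundary problem $D_P$ of
Atiyah--Patodi--Singer type on the cut family, with a superconnection $A_P$. The boundary
values on the two sides of the cut form a symplectic module. It contains three Lagrangian
submodules: the Cauchy data of the solutions of $Df=0$, the boundary condition of $D_P$, and
the diagonal. If $D$ and $D_P$ are invertible, they are pairwise transverse. Wall's hermitian
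form for this triple has infinite rank in general, but it is a compact perturbation of a
hyperbolic form. Comparing the positive parts gives a class
$$\mu(D,P)\in K_0(C(X,\A))\ .$$
In finite rank $2\mu(D,P)$ is the Maslov index of the triple in the sense of \cite{wa}. We
write $\equiv$ for equality modulo exact forms.

\begin{thmA}
If $D$ and $D_P$ are invertible, then
$$\eta(A)\equiv\eta(A_P)+2\ch\mu(D,P)\ .$$
If moreover $N$ separates $M$ into $M_+$ and $M_-$ and $P$ commutes with the tangential
operator, then the $\eta$-forms of the two halves exist, and
$$\eta(A)\equiv\eta(A_+)+\eta(A_-)+2\ch\mu(D,P)\ .$$
\end{thmA}

If the boundary conditions on the two halves are defined by two Lagrangian submodules of
the kernel of the tangential operator, then the $\eta$-form of the interval from \cite{wa}
appears as an additional term (Cor.~\ref{interval}). For spin manifolds of positive scalar
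curvature the Maslov term vanishes (Cor.~\ref{psc}).

For the second problem let $M_0,M_1,M_2$ be three families with common boundary $N$. Let
$M_{ij}=M_i\cup_N-M_j$, with Dirac operator $D_{ij}$ and superconnection $A_{ij}$. Let
$Z_{01}$ and $Z_{12}$ be families with boundaries $M_{01}$ and $M_{12}$, and put
$Z_{02}=Z_{01}\cup_{M_1}Z_{12}$. Denote by $\ind Z_{ij}$ the index class of the Dirac operator
on $Z_{ij}$ with a cylindric end attached.

\begin{thmB}
Assume that $D_{01},D_{12},D_{20}$ are invertible and that $P$ defines an invertible boundary
problem on each $M_i$. Put $\mu=\mu(D_{01},P)+\mu(D_{12},P)+\mu(D_{20},P)$. Then
$$\ind Z_{01}+\ind Z_{12}-\ind Z_{02}=\mu\ \in K_0(C(X,\A))\ .$$
Whether or not the $M_{ij}$ bound,
$$\eta(A_{01})+\eta(A_{12})+\eta(A_{20})\equiv2\ch\mu\ .$$
\end{thmB}

For $\A=\mathbb C$ such a projection $P$ always exists. For long necks $\mu$ is computed from
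the Lagrangian submodules of limiting values (Cor.~\ref{long}). The first identity is thus the
statement conjectured by Bunke and Koch, including torsion. The second one extends the
three-term formula for circles in \cite[\S4.5]{wa} to all dimensions.

We join $D_P$ to $D$ by the deformation of boundary conditions introduced by Vishik \cite{vi}
and applied to the $\eta$-invariant, together with a symmetry argument, in \cite{bl}. The
operators along this path are not invertible, and over a $C^*$-algebra their spectrum is not
discrete. The main step is to couple the path to a finitely generated free module, in such a
way that it becomes invertible and the Maslov index can be read off from that module
(Prop.~\ref{path}). Both theorems follow from this construction.

We assume a product structure near $N$ throughout, and we treat only $\eta$-forms of even
degree. Operators with a kernel, such as the signature operator, are covered only after a
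perturbation that makes them invertible. In particular we do not derive a formula for higher
signatures.

\section*{Summary}

Chapter 1 introduces the operators, boundary conditions and superconnections.

In Chapter 2 we define the Maslov index, construct the path of invertible operators, and
prove the first identity of Theorem B. Only Hilbert $C^*$-modules are used there.

Chapter 3 deals with heat traces for small times. A reflection shows that a neighbourhood of
the cut does not contribute to them.

In Chapter 4 we define the $\eta$-forms and prove Theorem A and its corollaries, among them
the second identity of Theorem B.

Chapter 5 contains the functional analysis. It is independent of Chapters 2--4. There we show
that our boundary problems are selfadjoint and regular, and that their heat operators are of
trace class over the smooth subalgebra.

\section*{Notation and conventions}

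As in \cite[\S1.3.3]{wa}, $\Ai$ is the projective limit of unital involutive Banach algebras
$\dots\subset\A_1\subset\A_0=\A$. Each $\A_i$ contains $\Ai$ as a dense subalgebra and is closed
under the holomorphic functional calculus in $\A$. The same then holds for matrices. Let $X$
be a closed manifold, possibly a point, and put $\CC=C(X,\A)$ and $\CC_\infty=C^\infty(X,\Ai)$.

By a form we mean an element of $\Omega^*(X)\otimes\hat\Omega_*\Ai$, where $\hat\Omega_*\Ai$ is
the universal graded differential algebra. The total differential is $d$. We write
$\alpha\equiv\beta$ if $\alpha-\beta$ lies in the closed span of the supercommutators and the
exact forms. A continuous functional on forms factors through a stage of the projective
system. Hence it is enough to work with coefficients in the Banach algebras
$\hat\Omega_{\le m}\A_i$, and we do so in all estimates. The Chern character of a projection is
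$\ch q=\operatorname{tr}qe^{-q(dq)^2}$.

Let $\sigma$ be an odd generator with $\sigma^2=1$. A bar denotes the substitution
$\sigma\mapsto-\sigma$, and $\Trs(a+\sigma b)=\Tr b$.

The symbols $L^2$ and $H^r$ denote Hilbert $\CC$-modules of continuous families of fibrewise
Sobolev sections. Bounded operators between them are adjointable, and compactness is meant in
the sense of Hilbert modules. A section is \emph{smooth} if it is smooth with coefficients in
$\Ai$. A \emph{smooth operator of finite rank} is a finite sum of operators
$f\mapsto g\langle g',f\rangle$ with $g,g'$ smooth. An operator is \emph{scalar} if its
coefficients are complex. We fix a smooth function $\rho\ge0$ on $\R$ that equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$.

\chapter{Preliminaries}

\section{The geometric situation}\label{situation}

Let $M\to X$ be a bundle of closed Riemannian manifolds of dimension $n$ with a horizontal
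distribution. Let $E\to M$ be a fibrewise Dirac bundle with connection. Denote by $\dira$ the
family of Dirac operators and by $\nabla^E$ the induced connection on the bundle of fibrewise
sections. Let $N\subset M$ be a bundle of closed hypersurfaces with a collar $(-c,c)\times N$, on
which these data are products. The normal coordinate is $u$, and $\gamma$ is Clifford
multiplication by $du$. Thus $\gamma^*=-\gamma$ and $\gamma^2=-1$.

Let $\Psi^m(N)$ be the space of smooth families of classical pseudodifferential operators of
order $m$ on $E|_N$. A \emph{tangential term} is an element of $C_c^\infty((-c,c),\Psi^0(N))$. A
\emph{zero order term} is the sum of a tangential term and a smooth endomorphism of $E$ that is
independent of $u$ on the collar. Both may have coefficients in $\Ai$ or in forms.

Let $p\in C^\infty(M,\operatorname{End}E\otimes\Ai)$ be a selfadjoint projection that commutes
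with Clifford multiplication and is independent of $u$ on the collar. On the sections of
$p(E\otimes\A)$ we consider
$$D=p\dira p+V_0\ ,\qquad A=\sigma D+p(\nabla^E+d_{\A})p+\omega\ .$$
Here $d_\A$ is the differential of $\hat\Omega_*\Ai$, and $V_0$ is a selfadjoint zero order term.
Furthermore $\omega$ is an odd zero order term of positive form degree, which may involve
$\sigma$.

Define the reflection $(Rf)(u)=\gamma f(-u)$. We assume that on a smaller collar
$U=\{|u|<c'\}$ the terms $V_0,\omega$ are independent of $u$ and
\begin{equation}\label{mirror}
RAR^{-1}=\bar A\ .
\end{equation}
In particular $D=\gamma(\partial_u+B)$ on $U$, where the \emph{tangential operator} $B$ is
selfadjoint and anticommutes with $\gamma$. For product data \eqref{mirror} holds for the
superconnections of \cite{lo1} and \cite{bc}. In the second case the curvature of the horizontal
distribution is tangent to $N$, so Clifford multiplication by it anticommutes with $\gamma$.

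We need a scalar reference operator whose tangential operator is invertible. Replace $E$ by
$E\oplus E^{op}$, $\dira$ by $\dira\oplus-\dira$ and $p$ by $p\oplus0$. In terms of the original
$\gamma$, the involution
$\left(\begin{smallmatrix}0&i\gamma\\ i\gamma&0\end{smallmatrix}\right)$ anticommutes with
$\gamma\oplus-\gamma$ and with the tangential operator of $\dira\oplus-\dira$. Add it to the
latter, using a cut-off function and shrinking the collar. From now on
$\dira=\gamma(\partial_u+B_0)$ on the collar, with $B_0^2\ge1$. Put $\Lambda=|B_0|$ and
$S_0=B_0\Lambda^{-1}$.

\section{Lagrangian projections}\label{lagr}

Let $\NN=L^2(N,p(E\otimes\A))$. For a projection $P$ on $\NN$ write $P^\perp=p-P$ and
$S=P-P^\perp$.

\begin{ddd}
A {\sc Lagrangian projection} is a selfadjoint projection $P\in\Psi^0(N)\otimes\Ai$ on $\NN$ such
that $\gamma P=P^\perp\gamma$ and $S-pS_0p$ has order $-1$.
\end{ddd}

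Examples are the $Cl(1)$ spectral sections of \cite{mp} and the generalized
Atiyah--Patodi--Singer projections, see Lemma~\ref{spec}. Fix $P$. Then $\Gamma=\gamma S$ is a
selfadjoint involution.

Cut $M$ along $N$. A section $f$ of class $H^1$ on the cut family has boundary values
$f_\pm=f(\pm0)$. We rearrange them as
$$b_0f=Pf_++P^\perp f_-\ ,\qquad b_1f=P^\perp f_++Pf_-\ .$$
The boundary term in Green's formula is
$\langle\gamma f_-,g_-\rangle-\langle\gamma f_+,g_+\rangle$, hence
\begin{equation}\label{green}
\langle Df,g\rangle-\langle f,Dg\rangle
=\langle\Gamma b_1f,b_0g\rangle-\langle b_0f,\Gamma b_1g\rangle\ .
\end{equation}
For $s\in[0,1]$ let $D(s)$ be the operator $D$ with domain
$$\{f\in H^1\mid b_0f=s\,b_1f\}\ .$$
It is selfadjoint and regular by Lemma~\ref{model}. The operator $D(1)$ is $D$ on the closed
fibres. We put $D_P=D(0)$. Its boundary conditions are $Pf_+=0$ and $P^\perp f_-=0$.

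Let $\chi\in C_c^\infty(-c',c')$ be even, with values in $[0,1]$ and equal to $1$ near $0$. Define
$$(Jf)(u)=\chi(u)\sgn(u)\,Sf(-u)\ .$$
Then $J^*=-J$, $b_0J=b_1$ and $b_1J=-b_0$. Hence the unitary $e^{\theta J}$ maps $\dom D_P$ onto
$\dom D(\tan\theta)$. The reflection $R$ commutes with $J$. It preserves all these boundary
conditions, since $b_iR=\gamma b_i$.

\begin{ddd}
A superconnection $A'$ is {\sc adapted to $P$} if
\begin{enumerate}
\item $A'-A$ is a tangential term of positive form degree with compact support in $U$,
\item $A'$ satisfies \eqref{mirror} on $U$,
\item near $u=0$ it equals $\sigma D+\nabla_N$, where $\nabla_N$ is a connection that is
independent of $u$ and commutes with $\gamma$ and $P$.
\end{enumerate}
We write $A_P$ for $A'$ acting on $\dom D_P$.
\end{ddd}

If $\nabla$ is the part of form degree one of $A$ on $U$, one may take
$\nabla_N=P\nabla P+P^\perp\nabla P^\perp$ and $A'=A+\chi(\sigma D+\nabla_N-A)$.

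We use two superconnections over the product of $X$ with an interval. The first one,
$A^\flat=(1-\theta)A+\theta A'+d\theta\,\partial_\theta$, acts on the closed fibres. The second one is
$$A^\sharp=A'+d\theta\,(\partial_\theta-J)\quad\text{on }\dom D(\tan\theta)\ ,\qquad
0\le\theta\le\pi/4\ .$$
It joins $A_P$ to $A'$. Both satisfy \eqref{mirror} on $U$.

All arguments below apply without change if we cut simultaneously along finitely many slices
$\{u=u_0\}$ of the collar, each with its own small collar and its own projection. They also apply
if the family has already been cut along other slices.

\chapter{The Maslov Index and the Index Class}

\section{The Maslov index}

Assume that $D_P$ is invertible.

\begin{lem}\label{poisson}
For $\xi\in H^{1/2}(N)$ there is a unique $K\xi\in H^1$ with $DK\xi=0$ and $b_0K\xi=\xi$. The
operator $\Sigma=b_1K$ has the following properties.
\begin{enumerate}
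\item It extends to a bounded operator $H^{-1/2}(N)\to H^{1/2}(N)$. In particular it is compact
on $\NN$.
\item $\Gamma\Sigma$ is selfadjoint.
\item $D(s)$ is invertible if and only if $1-s\Sigma$ is invertible on $\NN$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K_0\xi=\chi Pe^{-u\Lambda}\xi$ for $u>0$ and $K_0\xi=\chi P^\perp e^{u\Lambda}\xi$ for $u<0$.
Then $b_0K_0=1$ and $b_1K_0=0$. The scalar operator $\xi\mapsto e^{-|u|\Lambda}\xi$ is bounded from
$H^{1/2}(N)$ to $H^1$ and from $H^{-1/2}(N)$ to $L^2$. The operators $BP-P\Lambda$ and
$BP^\perp+P^\perp\Lambda$ have order zero. Hence $DK_0$ is bounded from $H^{-1/2}(N)$ to $L^2$. Now
\begin{equation}\label{sigma}
K=K_0-D_P^{-1}DK_0\ ,\qquad\Sigma=-b_1D_P^{-1}DK_0\ .
\end{equation}
This gives existence and (1). Uniqueness holds because $D_P$ is injective. Assertion (2) is
\eqref{green} for $f=K\xi$ and $g=K\xi'$.

The equation $D(s)f=g$ means that $f=D_P^{-1}g+K\xi$ with $(1-s\Sigma)\xi=s\,b_1D_P^{-1}g$. Hence
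$D(s)$ is bijective if $1-s\Sigma$ is bijective on $H^{1/2}(N)$. Conversely, let $D(s)$ be
invertible. Then $1-s\Sigma$ is injective. For $\zeta\in H^{1/2}(N)$ the section
$f=K_0\zeta-D(s)^{-1}DK_0\zeta$ satisfies $Df=0$ and $(b_0-sb_1)f=\zeta$, so $1-s\Sigma$ is surjective.
By (1), bijectivity on $H^{1/2}(N)$ and on $\NN$ are equivalent.
\end{proof}

For an invertible selfadjoint operator $H$ let $H^+=1_{(0,\infty)}(H)$. If $H,H'$ are bounded and
their difference is compact, then $H^+-H'^+$ is compact, and the pair defines a class
$[H:H']\in K_0(\CC)$. It is additive under direct sums and invariant under homotopies of such
pairs. On a finitely generated projective module it equals $[H^+]-[H'^+]$.

\begin{ddd}
Let $D$ and $D_P$ be invertible, and put $H=\Gamma(1-\Sigma)$. The {\sc Maslov index} of the cut is
$$\mu(D,P)=[H:\Gamma]\in K_0(\CC)\ .$$
\end{ddd}

To explain the name, use $(b_0,b_1)$ as coordinates on the boundary values, and let $\beta$ be the
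skewhermitian form \eqref{green}. A Cauchy datum $(\xi,\Sigma\xi)$ is the sum of
$x_0=(0,(\Sigma-1)\xi)$, which satisfies the boundary condition of $D_P$, and of $x_1=(\xi,\xi)$,
which lies on the diagonal. Wall's form for this triple is
$\beta(x_1,x_0)=\langle\xi,H\xi\rangle$. The form $\Gamma$ is hyperbolic. So in finite rank $2\mu$ is
the signature class of Wall's form, which is the definition in \cite[\S1.4.2]{wa}.

Suppose that $N$ separates $M$ into $M_+$, where $u>0$, and $M_-$. Put $\KK=\Ran P$. There are
compact selfadjoint operators $a_\pm$ on $\KK$ with $\Sigma x=\gamma a_+x$ and
$\Sigma\gamma y=-a_-y$ for $x,y\in\KK$. The operator $a_\pm$ depends only on $M_\pm$. In the
decomposition $\NN=\KK\oplus\gamma\KK$,
\begin{equation}\label{matrix}
\Gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
H=\begin{pmatrix}-a_+&1\\1&a_-\end{pmatrix}.
\end{equation}

\begin{lem}\label{move}
Assume that $P$ commutes with $B$ and $PB\ge0$. Attach a cylinder of length $T$ to $M_\pm$. The new
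boundary problem is invertible if and only if the old one is. In that case $a_\pm$ is replaced by
$e^{-TB}a_\pm e^{-TB}$.
\end{lem}

\begin{proof}
On the cylinder the equation $Df=g$ splits into equations for $Pf$ and $P^\perp f$. The first has
a unique solution with given value at the left end, and the second with given value at the right
end. For $M_+$ one solves first for $Pf$ on the cylinder, then on $M_+$, and then for $P^\perp f$
on the cylinder. Conversely, to solve on $M_+$ extend $g$ by zero; then $Pf=0$ on the cylinder.
For $g=0$ we have $f(u)=e^{-uB}f(0)$ there, and $e^{-uB}\gamma=\gamma e^{uB}$ gives the formula. The
case of $M_-$ is symmetric.
\end{proof}

\section{A path of invertible operators}

Let $T$ and $h$ be selfadjoint, with $T$ invertible. The operators
\begin{equation}\label{schur}
\begin{pmatrix}T&\lambda\kappa\\ \lambda\kappa^*&h-(1-\lambda^2)\kappa^*T^{-1}\kappa\end{pmatrix},
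\qquad0\le\lambda\le1\ ,
\end{equation}
all have the Schur complement $h-\kappa^*T^{-1}\kappa$. If one of them is invertible, then all are.

\begin{prop}\label{path}
Let $D$ and $D_P$ be invertible. There are invertible selfadjoint matrices
$k_0,k_1\in M_{2m}(\CC_\infty)$ with
$$\mu(D,P)=[k_0^+]-[k_1^+]\ ,$$
and a path of invertible operators $(D(s)\oplus0)+V$ on $L^2\oplus\CC^{2m}$ from $D_P\oplus k_0$ to
$D\oplus k_1$. Here $V$ is selfadjoint, smooth and of finite rank. The path has three smooth
pieces. On the first $s=0$, on the second $V$ is fixed and $s$ runs from $0$ to $1$, and on the
third $s=1$.
\end{prop}

\begin{proof}
The compact selfadjoint operator $-\Gamma\Sigma$ is a norm limit of sums
$\sum_{i=1}^m(g_i\langle g_i',\cdot\rangle+g_i'\langle g_i,\cdot\rangle)$ with smooth sections
$g_i,g_i'$. Hence there is $v:\CC^{2m}\to\NN$ with smooth columns such that
\begin{equation}\label{small}
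\|\Gamma\Sigma+vk_0^{-1}v^*\|<1\ ,\qquad k_0=\begin{pmatrix}0&1_m\\1_m&0\end{pmatrix}.
\end{equation}
Put $w=\chi P^\perp\Gamma v$ for $u>0$ and $w=\chi P\Gamma v$ for $u<0$. Then $b_0w=0$ and
$b_1w=\Gamma v$. Let $\kappa=Dw$. By \eqref{green} the matrix $\kappa^*w$ is selfadjoint, and
$\kappa^*K=v^*$. Define
$$h=k_0+\kappa^*w\ ,\qquad
\mathbb D(s)=\begin{pmatrix}D(s)&\kappa\\ \kappa^*&h\end{pmatrix}.$$

We show that $\mathbb D(s)$ is invertible for all $s\in[0,1]$. Consider
$\mathbb D(s)(f,z)=(g,\zeta)$. The solutions in $H^1$ of $Df+\kappa z=g$ are
$$f=D_P^{-1}g-wz+K\xi\ ,\qquad\xi=b_0f\in H^{1/2}(N)\ .$$
The boundary condition, multiplied by $\Gamma$, and the second equation become
\begin{align*}
(\Gamma-s\Gamma\Sigma)\xi+s\,vz&=s\,\Gamma b_1D_P^{-1}g\ ,\\
v^*\xi+k_0z&=\zeta-\kappa^*D_P^{-1}g\ .
\end{align*}
After the elimination of $z$ the operator acting on $\xi$ is
$\Gamma-s(\Gamma\Sigma+vk_0^{-1}v^*)$. It is invertible on $\NN$ by \eqref{small}. It is then
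invertible on $H^{1/2}(N)$, since the bracket maps $\NN$ into $H^{1/2}(N)$. Thus $\mathbb D(s)$ is
bijective. This is the second piece of the path.

By \eqref{schur} we can join $\mathbb D(0)$ to $D_P\oplus(h-\kappa^*D_P^{-1}\kappa)$. This is
$D_P\oplus k_0$, because $D_P^{-1}\kappa=w$. In the same way we join $\mathbb D(1)$ to $D\oplus k_1$,
where $k_1=h-\kappa^*D^{-1}\kappa$. The entries of $k_1$ lie in $\CC_\infty$ by
Prop.~\ref{heat}(1).

It remains to compute the class. We have $D^{-1}\kappa=w+K\xi$, where $\xi=\Gamma v+\Sigma\xi$. Thus
$\xi=H^{-1}v$ and
$$k_1=k_0-v^*H^{-1}v\ .$$
Apply \eqref{schur} to $\left(\begin{smallmatrix}H&v\\v^*&k_0\end{smallmatrix}\right)$, once for
each diagonal entry. This joins $H\oplus k_1$ to $(H-vk_0^{-1}v^*)\oplus k_0$ through invertible
compact perturbations. By \eqref{small} the segment from $H-vk_0^{-1}v^*$ to $\Gamma$ consists of
invertible operators. Therefore
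$$0=[H\oplus k_1:\Gamma\oplus k_0]=\mu(D,P)+[k_1^+]-[k_0^+]\ .\qedhere$$
\end{proof}

\section{The operator $D_W$}\label{three}

Let $M_0,M_1,M_2$ be families of compact manifolds with boundary $N$. We assume that they carry
differential operators $D_i$ and superconnections $A_i$ as in \S\ref{situation}, with the same
product data on $[0,c)\times N$. Let $M_{ij}=M_i\cup_NM_j$. By \eqref{mirror} the reflection $R$
glues $D_i$ and $-D_j$ to an operator $D_{ij}$, and $A_i$ and $\bar A_j$ to a superconnection
$A_{ij}$.

We assume that $D_{01},D_{12},D_{20}$ are invertible, and that each $D_i$ is invertible under the
condition $Pf|_N=0$. The Cauchy data of $M_i$ are then the vectors $x+\gamma a_ix$ with $x\in\KK$.
By \eqref{matrix},
$$\mu_{ij}:=\mu(D_{ij},P)=\left[\begin{pmatrix}-a_i&1\\1&a_j\end{pmatrix}:
\begin{pmatrix}0&1\\1&0\end{pmatrix}\right]=-\mu_{ji}\ .$$

For $\A=\mathbb C$ the second assumption can always be met. Take for $P$ the Calder\'on projection
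of $M_0$ \cite[\S2]{kl}. It is obtained from the inverse of $D_{00}$, so it depends smoothly on the
base point. It defines an invertible problem on $M_0$. By unique continuation the kernel of the
problem on $M_j$ is isomorphic to that of $D_{0j}$.

Let $0<\ell<c'$. Let $F$ be an oriented Riemannian surface diffeomorphic to a closed disc with three
boundary points removed. We require that its ends are isometric to $[0,\infty)\times[-\ell,\ell]$
and that the metric is a product near the three boundary lines $\partial_iF$. Glue
$\R\times(M_i\setminus[0,\ell)\times N)$ to $F\times N$ along $\partial_iF\times N$, and call the
result $W$.

On the three attached pieces put $D_W=\partial_r+D_i$, where $r\in\R$. Let $S_F^\pm$ be the half
spinor bundles of $F$, and let $E_\pm$ be the eigenbundles of $\gamma$ for $\pm i$ in
$p(E\otimes\A)|_N$. On $F\times N$ let $D_W$ be the sum of $\gamma B$ and the Dirac operator of $F$,
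acting from $S_F^+\otimes E_+\oplus S_F^-\otimes E_-$ to $S_F^-\otimes E_+\oplus S_F^+\otimes E_-$. It is
normalized so that in oriented flat coordinates
$$D_W=\partial_r+\gamma\partial_u+\gamma B\ .$$
On an end the coordinates belonging to the two boundary lines differ by a rotation through $\pi$.
This acts by $\pm\gamma$ on the source and by $\mp\gamma$ on the target. Hence, with a suitable
numbering, the ends of $W$ are $[0,\infty)\times M_{ij}$ for $ij=01,12,20$, and there
$D_W=\partial_r+D_{ij}$.

If $T$ is selfadjoint and invertible, then $\partial_r+T$ is inverted on $\R$ by the Fourier
multiplier $(i\lambda+T)^{-1}$. Patch these inverses on the ends with an interior parametrix
\cite{mf}. The errors are bounded operators with compact support composed with the inclusion
$H^1\to L^2$, so they are compact. Thus $D_W:H^1\to L^2$ is Fredholm. Its index does not depend on
$\ell$ and $F$, since any two choices are joined by a deformation of the metric of $W$ on a compact
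set.

\section{The index of $D_W$}

We cut $W$ along the hypersurfaces $\partial_iF\times N$ and impose the condition $b_0f=0$ for each
$r$. Such a cut induces a cut of two of the three cross sections $M_{ij}$.

\begin{lem}\label{cutW}
Assume that $B$ is invertible and $P=B^+$. Let $W$ be cut along some of these hypersurfaces, and cut
it along one more. Assume that the operators on the cross sections are invertible before and after.
Then the index before the cut equals the index after the cut plus the Maslov indices of the two
induced cuts.
\end{lem}

\begin{proof}
Impose $b_0f=s\,b_1f$ along the new cut. At each of the two ends concerned, add the operator
$\partial_r:H^1([0,\infty),\CC^{2m})\to L^2([0,\infty),\CC^{2m})$, without boundary condition, and the
term $\rho(r)V$. Let $(s,V)$ run through the paths of Prop.~\ref{path}, at both ends simultaneously.

At infinity the resulting operator has the form $\partial_r+T$ with $T$ invertible. Near a cut we
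use as a local inverse that of $\partial_r+D(s)$, where $D(s)$ is formed for the product of $N$ with a
circle of length $L$. This $D(s)$ is invertible by Lemma~\ref{poisson}, because
$\Sigma=e^{-L|B|}$. Cut-off functions that do not depend on the point of $N$ preserve the boundary
conditions. So the patching argument of \S\ref{three} shows that all operators of the path are
Fredholm. The maps $e^{\theta J}$ identify their domains and make the path norm continuous. Hence the
index is constant.

At the two endpoints the added modules split off. The operator $\partial_r+\rho k_i$ is a compact
perturbation of $\partial_r+k_i$, which is surjective with kernel $e^{-rk_i}\Ran k_i^+$. Thus each end
contributes $[k_0^+]$ at $s=0$ and $[k_1^+]$ at $s=1$. The difference is its Maslov index.
\end{proof}

\begin{theorem}\label{index}
$\ind D_W=\mu_{01}+\mu_{12}+\mu_{20}$ in $K_0(\CC)$.
\end{theorem}

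\begin{proof}
We first reduce to the situation of the lemma. The operator $B'=P\Lambda P-P^\perp\Lambda P^\perp$ is
selfadjoint and invertible and anticommutes with $\gamma$. Furthermore $B'^+=P$, and $B'-B$ has order
zero. Add $\lambda\chi(u/\ve)\gamma(B'-B)$ to each $D_i$, where $0\le\lambda\le1$. As an operator
from $H^1$ to $L^2$ this term has norm $O(\sqrt\ve)$. For small $\ve$ the operators $D_{ij}$ and the
boundary problems therefore stay invertible. By \eqref{sigma} the operators $\Sigma$ vary
continuously, so the classes $\mu_{ij}$ are constant. Choose $\ell$ so small that $\chi(u/\ve)=1$ for
$|u|\le3\ell$. Then the deformation extends to a path of Fredholm operators on $W$. Hence we may assume
that $B$ is invertible and $P=B^+$.

Now cut along the three hypersurfaces, one after the other. Each $M_{ij}$ is cut twice, at $u=\ell$
and at $u=-\ell$. Apply Lemma~\ref{move} to the families $M_i\setminus[0,2\ell)\times N$. It shows
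that a single cut at $u_0\in[-\ell,\ell]$ gives an invertible problem, and that $H$ depends
continuously on $u_0$. So the first cut has Maslov index $\mu_{ij}$.

The second cut splits off the cylinder $[-\ell,\ell]\times N$, with the conditions $Pf(-\ell)=0$ and
$P^\perp f(\ell)=0$. By the proof of Lemma~\ref{move} this problem is invertible, and its operator
$a_\pm$ vanishes. Thus $\Sigma^2=0$, and $\Gamma(1-s\Sigma)$ joins $\Gamma$ to $H$ through invertible
operators. The second cut therefore has Maslov index zero.

By Lemma~\ref{cutW} it remains to show that the operator on the completely cut family is invertible.
On the three attached pieces it has the form $\partial_r+T$ with $T$ invertible. On $F\times N$ identify
$L^2(N,E_-)$ with $L^2(N,E_+)$ by means of $S$. Then $S$ and $\Gamma$ become constant matrices, and
$$\Gamma D_W=\DD+|B|\ .$$
Here $\DD$ is a scalar, formally skewadjoint Dirac operator on $F$, given in flat coordinates by
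$\Gamma\partial_r+S\partial_u$. The vector $\partial_u$ is the outward normal, and the boundary
condition is $Sf=f$. This condition is local and elliptic, and
$\operatorname{Re}\langle\DD f,f\rangle=\frac12\int_{\partial F}|f|^2\ge0$. The adjoint is $-\DD$ with
the condition $Sf=-f$, and it satisfies the same inequality. Hence $\DD+\lambda$ is invertible for
$\lambda>0$, with
$$\|\lambda(\DD+\lambda)^{-1}\|\le1\ ,\qquad\|\DD(\DD+\lambda)^{-1}\|\le2\ .$$
Substituting $|B|$ for $\lambda$ by the functional calculus, we obtain an inverse $L^2\to H^1$ of
$\DD+|B|$.
\end{proof}

In particular the sum of the three Maslov indices is independent of $P$.

Let $Z_{01}$ and $Z_{12}$ be families with Dirac operators that equal $\partial_r+D_{01}$ and
$\partial_r+D_{12}$ on their cylindric ends. The smooth model for $Z_{02}=Z_{01}\cup_{M_1}Z_{12}$ is
obtained by attaching them to two ends of the family $W$ built from $M_0,M_2,M_1$. The index is
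additive under gluing along closed hypersurfaces with invertible tangential operator, by the relative
index theorem; see \cite{bu2}, \cite{dz}, \cite{lp}. Since $\mu_{ji}=-\mu_{ij}$, we obtain:

\begin{cor}
$\ind Z_{01}+\ind Z_{12}-\ind Z_{02}=\mu_{01}+\mu_{12}+\mu_{20}$.
\end{cor}

Suppose that $0$ is not an accumulation point of the spectrum of $B$. Let $\Pi_>,\Pi_<,\Pi_0$ be its
positive, negative and null spectral projections, and put $\VV=\Ran\Pi_0$. Assume that $P=\Pi_>+L$,
where $L$ projects onto a Lagrangian submodule of $\VV$. The graph $L_i$ of $\gamma La_iL$ over
$\Ran L$ is the Lagrangian submodule of limiting values of $M_i$.

\begin{cor}\label{long}
Assume that $L_i$ and $\gamma L_j$ are transverse for $i\ne j$. If sufficiently long cylinders are
attached to the $M_i$, then the $D_{ij}$ are invertible and
$$\ind D_W=\sum_{ij=01,12,20}\left(\left[\begin{pmatrix}-La_iL&L\\L&La_jL\end{pmatrix}^+\right]
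-[L]\right).$$
Twice the summand is the Maslov index in $\VV\oplus\VV$ of the triple formed by $L_i\oplus\gamma L_j$,
$\gamma\Ran L\oplus\Ran L$ and the diagonal.
\end{cor}

\begin{proof}
By Lemma~\ref{move}, $a_i$ converges in norm to $La_iL$ as the length grows. The limit of the matrix
\eqref{matrix} is invertible by transversality. On the complement of $\VV$ it equals $\Gamma$.
\end{proof}

\chapter{Heat Traces}

\section{Locality and reflection}

Let $\delta_t$ multiply forms of degree $k$ by $t^{-k/2}$. The rescaled superconnection is
$A_t=\sqrt t\,\delta_tA\delta_t^{-1}$, so that $e^{-A_t^2}=\delta_t(e^{-tA^2})$. A dot denotes the
derivative in $t$. In this chapter a \emph{cut-off function} depends only on $u$ on the collar. It is
locally constant near the cut and outside a compact part of the collar. For $A^\sharp$ we require it to
be even on $U$. Such a function preserves the domains and commutes with zero order terms and, if it is
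even, with $J$. Put
$$c_t(\phi,A)=\Trs\phi\,(1+\dot A_t)e^{-A_t^2}\ .$$
For $\phi=1$ the odd part of this form is the Chern character form, and the even part is the integrand
of the $\eta$-form. Up to powers of $t$ its components are those of $\Trs\phi Ze^{-tA^2}$, where $Z$ is
$1$ or a homogeneous part of $A$ of form degree different from one. All estimates below hold with all
derivatives along the base.

\begin{lem}\label{local}
Let $A_1,A_2$ be superconnections of the types in Chapter 1, possibly on different families. Assume that
they agree, together with their boundary conditions, near the support of a cut-off function $\phi$. Then
$$c_t(\phi,A_1)-c_t(\phi,A_2)=O(t^\infty)\quad\text{as }t\to0\ .$$
\end{lem}

\begin{proof}
Let $G_i=(z-A_i^2)^{-1}$. Choose cut-off functions $\psi_1,\dots,\psi_m$ supported in the common region,
such that $\psi_j=1$ near the support of $\psi_{j+1}$ and $\psi_m=1$ near that of $\phi$. We have
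$G_1\psi_1-\psi_1G_2=G_1[A_2^2,\psi_1]G_2$. Furthermore $[G_2,\psi_j]=G_2[A_2^2,\psi_j]G_2$ and
$[A_2^2,\psi_j]\psi_{j+1}=0$. Hence
$$G_1\phi-\psi_1G_2\phi=G_1[A_2^2,\psi_1]G_2[A_2^2,\psi_2]G_2\cdots[A_2^2,\psi_m]G_2\phi\ .$$
The commutators are bounded from $H^1$ to $L^2$. By Prop.~\ref{heat}(2) each factor
$[A_2^2,\psi_j]G_2$ is bounded in a fixed Schatten class and has operator norm $O(|z|^{-1/2})$. Since
$m$ is arbitrary, the left hand side is $O(|z|^{-\infty})$ in the trace norm of operators $L^2\to H^1$.
Multiply by $Ze^{-tz}$ and integrate over a contour at distance $1/t$ from the origin. As
$\phi Z\psi_1=\phi Z$, taking the trace gives the assertion in the supremum norm. All derivatives along
the base are bounded by powers of $1/t$, by Prop.~\ref{heat}(3). The estimate for them follows by
interpolation.
\end{proof}

\begin{prop}\label{reflect}
Let $A^\bullet$ be $A^\flat$ or $A^\sharp$. Then $c_t(1,A^\bullet)=c_t(1,A)+O(t^\infty)$, where
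$c_t(1,A)$ is pulled back from $X$. In particular the $d\theta$-component of $c_t(1,A^\bullet)$ is
$O(t^\infty)$, and
$$c_t(1,A_P)=c_t(1,A)+O(t^\infty)\ .$$
\end{prop}

\begin{proof}
Let $\phi$ be an even cut-off function with support in $U$ that equals $1$ near the supports of $A'-A$
and $\chi$. By Lemma~\ref{local}, $c_t(1-\phi,A^\bullet)=c_t(1-\phi,A)+O(t^\infty)$.

By the same lemma we may compute $c_t(\phi,A^\bullet)$ after closing up $U$ to
$(\R/2c'\mathbb Z)\times N$. There $R$ is a globally defined scalar unitary. It preserves the domains,
commutes with $\phi$, and conjugates $A^\bullet$ into $\bar A^\bullet$. Conjugation does not change the
trace, whereas the bar changes the sign of $\Trs$. Hence $c_t(\phi,A^\bullet)$ vanishes in this model.
The same argument applies to $c_t(\phi,A)$.
\end{proof}

For $A^\flat$ this proof uses only conditions (1) and (2) in the definition of an adapted
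superconnection.

\section{Asymptotic expansions}

By an \emph{expansion} we mean an asymptotic expansion for $t\to0$ in the functions $t^{k/2}$ and
$t^{k/2}\log t$, with $k$ bounded below. We use the following classical fact \cite{gs}. Let $\Delta$ be
a scalar Laplace type operator on a closed manifold and $T$ a classical pseudodifferential operator of
integer order. Then $\Tr Te^{-t\Delta}$ has an expansion, which depends continuously on $T$ and smoothly
on parameters. By continuity it extends to operators $T$ with coefficients in a Banach space.

\begin{lem}\label{expand}
On the closed fibres, $c_t(\phi,A)$ and $c_t(\phi,A')$ have expansions for every cut-off function $\phi$
that is smooth on $M$.
\end{lem}

\begin{proof}
By Lemma~\ref{local} and a partition of unity it suffices to treat two cases. In the first there are no
tangential terms. Then let $\Delta=\dira^2$, and let $\DD^k$ be the space of differential operators of
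order $k$. In the second the family is the product of a circle with $N$. Then let
$\Delta=-\partial_u^2+B_0^2$, and let $\DD^k$ consist of the sums $\sum_{j\le k}T_j(u)\partial_u^j$ with
$T_j(u)\in\Psi^{k-j}(N)$. In both cases $[\Delta,\DD^k]\subset\DD^{k+1}$.

Extend the superconnection to $\Ran(1-p)$ by the compression of $\sigma\dira+\nabla^E+d_\A$. Its square is
then $\Delta+Q$, where $Q\in\DD^1$ has coefficients in forms. Define $Q_k\in\DD^k$ by $Q_0=1$ and
$(k+1)Q_{k+1}=-[\Delta,Q_k]-QQ_k$. Duhamel's principle gives
\begin{equation}\label{duhamel}
e^{-t(\Delta+Q)}=\sum_{k<m}t^kQ_ke^{-t\Delta}
+m\int_0^te^{-(t-r)(\Delta+Q)}r^{m-1}Q_me^{-r\Delta}\,dr\ .
\end{equation}
The trace norm of $Q_me^{-r\Delta}$ is $O(r^{-(m+n)/2})$, and the norm of $Ze^{-r(\Delta+Q)}$ is
$O(r^{-1/2})$. So the integral contributes $O(t^{(m-n-1)/2})$ to $\Trs\phi pZe^{-t(\Delta+Q)}$.

The other terms have the form $\Tr Te^{-t\Delta}$ with $T$ in some $\DD^k$. In the first case they have
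expansions by the fact just quoted. In the second case the trace of $T_j(u)\partial_u^je^{-t\Delta}$ is
the product of $\int\Tr T_j(u)e^{-tB_0^2}du$ with the value on the diagonal of the kernel of
$\partial_u^je^{t\partial_u^2}$. The latter is a multiple of $t^{-(j+1)/2}$ up to $O(t^\infty)$.
\end{proof}

If $N$ separates, then $A_P=A_+\oplus A_-$ according to the decomposition into $M_+$ and $M_-$.

\begin{prop}\label{halves}
The form $c_t(1,A_P)$ has an expansion. If $N$ separates and $P$ commutes with $B$, then so do
$c_t(1,A_+)$ and $c_t(1,A_-)$.
\end{prop}

\begin{proof}
The first assertion follows from Prop.~\ref{reflect} and Lemma~\ref{expand}. For the second let $\phi$ be
a cut-off function on $M_\pm$ that equals $1$ near the boundary and is supported where
$A'=\sigma D+\nabla_N$. The term $c_t(1-\phi,A_\pm)$ has an expansion by Lemmas~\ref{local}
and~\ref{expand}. The term $c_t(\phi,A_\pm)$ can be computed up to $O(t^\infty)$ on the cut product of a
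circle with $N$, with the superconnection $\sigma\gamma(\partial_u+B)+\nabla_N$. There the involution $S$
preserves the domain, commutes with $\phi$ and $\nabla_N$, and anticommutes with $\gamma(\partial_u+B)$.
Hence this term vanishes in the model, as in Prop.~\ref{reflect}.
\end{proof}

The same method shows that spectral boundary conditions belong to our class.

\begin{lem}\label{spec}
Assume that $0$ is not an accumulation point of the spectrum of $B$. Then $\Pi_0$ has a smooth kernel,
$\Pi_>$ and $\Pi_<$ lie in $\Psi^0(N)\otimes\Ai$, and $\Pi_>-\Pi_<-pS_0p$ has order $-1$.
\end{lem}

\begin{proof}
The proof of Prop.~\ref{heat} applies to $B$ on every Sobolev space of $N$. Hence $e^{-tB^2}$ has a smooth
kernel, which converges exponentially to that of $\Pi_0$. In
$$\Pi_>-\Pi_<=\pi^{-1/2}\int_0^\infty t^{-1/2}Be^{-tB^2}dt$$
insert \eqref{duhamel} with $\Delta=B_0^2$ for $t\le1$. Up to a smooth kernel the $k$-th term contributes a
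multiple of $BQ_k\Lambda^{-2k-1}$, which has order $-k$. The leading term is $B\Lambda^{-1}$. The remainder
has a kernel whose order of differentiability tends to infinity with $m$. Asymptotic summation finishes the
proof.
\end{proof}

\chapter{Superconnections and the Gluing Theorem}

\section{The $\eta$-form}

Let $A$ be one of our superconnections. We allow a direct summand $\CC^m$, with the operator $0$ and a
connection. Let $V$ be a selfadjoint smooth operator of finite rank such that $D+V$ is invertible. As in
\cite{mp} we switch on the perturbation only for large times. Put $A_{t,V}=A_t+\sigma\rho(t)\sqrt t\,V$ and
$$\eta_\ve(A,V)=\frac2{\sqrt\pi}\int_\ve^\infty\Trs\dot A_{t,V}\,e^{-A_{t,V}^2}\,dt\ ,\qquad0<\ve<1\ .$$
The integral converges by Prop.~\ref{heat}(3).

\begin{ddd}
The {\sc $\eta$-form} $\eta(A,V)$ is the constant term in the asymptotic expansion of $\eta_\ve(A,V)$ in
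powers of $\ve$ and $\log\ve$. We omit $V$ if it is zero.
\end{ddd}

By Lemma~\ref{expand} and Prop.~\ref{halves} this defines $\eta(A)$, $\eta(A_P)$ and, if $P$ commutes with
$B$, the forms $\eta(A_\pm)$. If $A$ has no terms of form degree greater than one, the integrand is
$(\pi t)^{-1/2}$ times the trace of the $\sigma$-free part of $De^{-A_t^2}$, as in \cite{wa}. For the
superconnections of \cite{bc} and \cite{lo1} the integral converges at $t=0$, and we recover their
$\eta$-forms up to normalization.

\begin{lem}\label{stokes}
Let $A$ and $V$ be defined over $X\times[0,1]$, with $D+V$ invertible. Then
$$\eta_\ve(A,V)|_{X\times1}-\eta_\ve(A,V)|_{X\times0}
\equiv\pm\frac2{\sqrt\pi}\int_{[0,1]}\Trs e^{-A_\ve^2}\ .$$
\end{lem}

\begin{proof}
The form $\Trs\exp(-(A_{t,V}+dt\,\partial_t)^2)$ on $X\times[0,1]\times(0,\infty)$ is closed, and it decays
exponentially for $t\to\infty$, by Prop.~\ref{heat}. By Duhamel's formula its $dt$-component is
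$\Trs\dot A_{t,V}e^{-A_{t,V}^2}$ up to sign. Apply Stokes' theorem to $[0,1]\times[\ve,\infty)$, and note that
$A_{\ve,V}=A_\ve$.
\end{proof}

The right hand side does not involve $V$. It vanishes if $A$ is pulled back from $X$.

\begin{lem}\label{finite}
Let $k\in M_m(\CC_\infty)$ be selfadjoint and invertible. Then $\eta_\ve(d,k)\equiv2\ch k^+-m$.
\end{lem}

\begin{proof}
Deform $k$ linearly to the involution $2k^+-1$, and $d$ to the connection
$\nabla=k^+dk^++(1-k^+)d(1-k^+)$. The right hand side in Lemma~\ref{stokes} vanishes, because a connection
does not involve $\sigma$. After the deformation $k$ commutes with $\nabla$. With $x=\rho(t)\sqrt t$ the
$\eta$-form becomes $\frac2{\sqrt\pi}\int_0^\infty e^{-x^2}dx\cdot\operatorname{tr}ke^{-\nabla^2}$, which is
$\ch k^+-\ch(1-k^+)$.
\end{proof}

\section{The gluing theorem and its proof}

\begin{theorem}\label{glue}
Let $P$ be a Lagrangian projection such that $D$ and $D_P$ are invertible. Then for every adapted
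superconnection
$$\eta(A)-\eta(A_P)\equiv2\ch\mu(D,P)\ .$$
If $N$ separates and $P$ commutes with $B$, then $\eta(A_P)=\eta(A_+)+\eta(A_-)$.
\end{theorem}

\begin{proof}
Lemma~\ref{stokes} and Prop.~\ref{reflect}, applied to $A^\flat$, give
$\eta_\ve(A)\equiv\eta_\ve(A')+O(\ve^\infty)$.

Next apply Lemma~\ref{stokes} to the three pieces of the path in Prop.~\ref{path}. On the first and the third
piece we use the pullbacks of $A_P\oplus d$ and $A'\oplus d$, so the right hand side is zero. On the second
piece we use $A^\sharp\oplus d$, and the right hand side is $O(\ve^\infty)$ by Prop.~\ref{reflect}. At both
endpoints the operator is a direct sum. Thus
$$\eta_\ve(A_P)+\eta_\ve(d,k_0)\equiv\eta_\ve(A')+\eta_\ve(d,k_1)+O(\ve^\infty)\ .$$
By Lemma~\ref{finite} and Prop.~\ref{path},
$$\eta_\ve(A)-\eta_\ve(A_P)\equiv2\ch k_0^+-2\ch k_1^++O(\ve^\infty)
\equiv2\ch\mu(D,P)+O(\ve^\infty)\ .$$
By Prop.~\ref{reflect} the left hand side converges for $\ve\to0$. Its limit is the difference of the constant
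terms. The last assertion follows from Prop.~\ref{halves}.
\end{proof}

This proves Theorem A. Lemma~\ref{poisson} and Prop.~\ref{path} remain valid, with the same proofs, if a
selfadjoint smooth operator $V$ of finite rank is added to $D$. Hence
$\eta(A,V)-\eta(A_P,V)\equiv2\ch\mu(D+V,P)$ whenever $D+V$ and $D_P+V$ are invertible.

\section{Three consequences}

\begin{cor}
In the situation of \S\ref{three},
$$\eta(A_{01})+\eta(A_{12})+\eta(A_{20})\equiv2\ch(\mu_{01}+\mu_{12}+\mu_{20})\ .$$
\end{cor}

\begin{proof}
Use the same modification on the collar for all three families. Then
$(A_{ij})_P=(A_i)_P\oplus\overline{(A_j)_P}$, hence
$\eta_\ve((A_{ij})_P)=\eta_\ve((A_i)_P)-\eta_\ve((A_j)_P)$. These three forms add up to zero for every $\ve$.
Now apply Th.~\ref{glue}.
\end{proof}

This completes the proof of Theorem B.

Next assume that $N$ separates and that $0$ is not an accumulation point of the spectrum of $B$. Let
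$L_-,L_+$ be smooth projections onto transverse Lagrangian submodules of $\VV=\Ran\Pi_0$. Let $\ell>0$ be
small. Cut $M$ at $u=-\ell$ with the projection $\Pi_>+\Pi_0-L_-$, and at $u=\ell$ with the projection
$\Pi_>+L_+$. Denote the two outer pieces by $M_\pm$ and their boundary problems by $D_\pm$.

Let $D_I=\gamma\partial_u$ on $L^2([-\ell,\ell],\VV)$, with the conditions $f(\pm\ell)\in\Ran L_\pm$. Fix a
connection on $\VV$ that commutes with $\gamma$. Change it near the endpoints, through such connections, so that
near $\pm\ell$ it is independent of $u$ and commutes with $L_\pm$. Adding $\sigma D_I$ gives a superconnection
$A_I$. For $\VV=\A^{2d}$ these include the superconnections whose $\eta$-forms converge to the form
$\eta(L_-,L_+)$ of \cite[\S4.1.3]{wa}.

\begin{cor}\label{interval}
Assume that $D$, $D_+$ and $D_-$ are invertible, and let $\mu$ be the Maslov index of the double cut. There are
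adapted superconnections $A_\pm$ on $M_\pm$, described in the proof, such that
$$\eta(A)\equiv\eta(A_+)+\eta(A_-)+\eta(A_I)+2\ch\mu\ .$$
If $L_\pm$ projects onto the limiting values of $M_\pm$, then $\mu=0$ after sufficiently long cylinders have been
attached to $M_\pm$.
\end{cor}

\begin{proof}
On $|u|\le2\ell$ replace $A$ by the sum of $\sigma D$, of $\Pi_>\nabla\Pi_>+\Pi_<\nabla\Pi_<$, and of the fixed
connection on $\VV$, using an even cut-off function. This preserves \eqref{mirror}. By Prop.~\ref{reflect} and
Lemma~\ref{stokes} it does not change $\eta(A)$ modulo exact forms. Now change the connection on $\VV$ near
$\pm\ell$ as in $A_I$, and extend this change evenly across the two cuts. The result is adapted to both cuts. Let
$A_\pm$ be its restrictions to $M_\pm$.

On the middle cylinder the superconnection is the direct sum of $A_I$ and of a superconnection on the sections
of $\VV^\perp$. The operator $D_I$ is invertible by transversality, and the other summand by the proof of
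Lemma~\ref{move}. The involution $\Pi_>-\Pi_<$ conjugates the second summand into its bar, so its $\eta$-form
vanishes. The formula follows from Th.~\ref{glue}.

The assumption on the limiting values means that the compressions of $a_\pm$ to $\VV$ vanish. By
Lemma~\ref{move}, $a_\pm$ then tends to zero as the length grows. So $\Sigma$ converges to the contribution of the
middle cylinder, whose square is zero. Hence $1-s\Sigma$ is eventually invertible for all $s\in[0,1]$, and $\mu=0$.
\end{proof}

\begin{cor}\label{psc}
Let $D$ be the spin Dirac operator of a fibrewise metric of positive scalar curvature, twisted by a fibrewise flat
hermitian $\A$-vector bundle. Assume that $N$ separates. Then $B$ is invertible, and for $P=\Pi_>$
$$\eta(A)\equiv\eta(A_+)+\eta(A_-)\ .$$
\end{cor}

\begin{proof}
The metric on $N$ has positive scalar curvature, so $B$ is invertible. For $f\in\dom D(s)$ the Lichnerowicz
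formula gives
$$\langle Df,Df\rangle\ge\tfrac14\min(\mathrm{scal})\,\langle f,f\rangle
-\langle Bf_+,f_+\rangle+\langle Bf_-,f_-\rangle\ .$$
The boundary terms add up to $(1-s^2)\langle|B|b_1f,b_1f\rangle\ge0$. Hence all $D(s)$ are invertible. By
Lemma~\ref{poisson}(3) the path $\Gamma(1-s\Sigma)$ consists of invertible operators, so $\mu(D,P)=0$.
\end{proof}

For the Mishchenko bundle this says that Lott's higher $\eta$-invariants of metrics of positive scalar curvature
are additive. Hence so are their delocalized parts, the higher $\rho$-invariants.

\chapter{Definitions and Techniques}

\section{Local models}

Let $Y$ be the parameter manifold, that is, $X$ or a product of $X$ with intervals. Let $\Omega$ be the Banach
algebra generated by $\hat\Omega_{\le m}\A_i$, the exterior algebra of a cotangent space of $Y$, and $\sigma$. For a
Banach space $\mathcal F$ of scalar operators put $\mathcal F_\Omega=\mathcal F\otimes_\pi\Omega$. Let $\LL^q$ denote
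the Schatten classes. Composition extends to these tensor products. The trace on $\LL^1_\Omega$ takes values in
$\Omega$, and it vanishes on supercommutators modulo those of $\Omega$. Since $\LL^1$ has the approximation
property, an element of $\LL^1_\Omega$ is determined by its matrix coefficients.

The scalar zero order terms with a fixed support form a nuclear space, and so do the spaces $\DD^k$. For a nuclear
space the projective and the injective tensor product agree. Therefore our operators with coefficients define
elements of the spaces $\mathcal F_\Omega$. Identities between them, and linear conditions such as the preservation of
a scalar boundary condition, can be checked coefficientwise.

For Hilbert spaces $\HH^1\subset\HH$ with dense inclusion let $\HH^{-1}\supset\HH$ be the dual of $\HH^1$. Let
$\mathcal E$ be the Banach algebra of bounded operators $T$ on $\HH$ such that $T$ and $T^*$ preserve $\HH^1$.

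\begin{lem}\label{model}
Consider one of the superconnections $A,A',A_P,A^\flat,A^\sharp$, and let $y_0\in Y$. Near $y_0$ it is unitarily
equivalent to a superconnection
$$A=\sigma D+e\,d\,e+\omega\ ,\qquad D=e(D_0+V_1)\ ,$$
on $e(\HH\otimes\A)$ with the following properties.
\begin{enumerate}
\item $D_0$ is a smooth family of scalar selfadjoint operators with fixed domain $\HH^1$. The inclusion
$\HH^1\to\HH$ lies in $\LL^q$ for some $q<\infty$.
\item $V_1$ and the projection $e$ are selfadjoint, of degree zero, and smooth with values in $B(\HH)_\Omega$ and
$\mathcal E_\Omega$ respectively. Furthermore $e$ commutes with $D_0+V_1$.
\item $\omega$ has positive degree and is smooth with values in $B(\HH^1,\HH)_\Omega$ and $B(\HH,\HH^{-1})_\Omega$.
Furthermore $\omega(y_0)\in\mathcal E_\Omega$.
\item $\Theta=A^2-D^2$ is smooth with values in $B(\HH^1,\HH)_\Omega$.
\end{enumerate}
The same holds after adding a summand $\CC^m$ and a term $\sigma V$ as in Chapter 4, and for
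$A_{t,V}+dt\,\partial_t$. In particular the operators $D(s)$ are selfadjoint and regular.
\end{lem}

\begin{proof}
We treat $A^\sharp$. The other cases are simpler; on closed fibres one takes $D_0=\dira$ and $e=p$.

Let $\dira(s)$ be the scalar operator $\dira$ with the boundary condition $b_0f=s\,b_1f$ formed with $S_0$. The
tangential operator of the cut fibre is $B_0\oplus-B_0$, and the condition is the graph of an operator of order zero
over its negative spectral subspace. Such a condition is elliptic, and the closed extension it defines has its domain
in $H^1$ \cite[\S4]{bb}. It is its own adjoint condition by \eqref{green}. So $\dira(s)$ is selfadjoint.

Let $e_\pm$ be the projections onto the eigenspaces of $\gamma$ for $\pm i$. Put
$$T=pe_++S_0Se_-\ .$$
Then $T$ commutes with $\gamma$, and $T^*T=p$ and $TS=S_0T$. The principal symbol of $T$ is $p$, so $B_0T-TB$ has order
zero. Define an isometry into the sections of $(E\oplus E)\otimes\A$ by
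$$\Phi f=\bigl(\cos(\tfrac\pi2\chi)f,\ \sin(\tfrac\pi2\chi)Tf\bigr)\ .$$
Near the cut $\Phi=(0,T)$. Hence $\Phi$ and $\Phi^*$ respect the boundary conditions of $D(s)$ and of
$\dira(s)\oplus\dira(s)$, which we again denote by $\dira(s)$. Furthermore $\dira\Phi-\Phi D$ is a zero order term.
With $e=\Phi\Phi^*$ it follows that
$$\Phi D(s)\Phi^*+(1-e)\dira(s)(1-e)=\dira(s)+V_1$$
for a zero order term $V_1$. This operator commutes with $e$.

It remains to make the scalar domain constant. Let $x_0\in X$ lie under $y_0$. Trivialize the fibration and $E$ by
parallel transport along the rays from $x_0$ in a chart, and identify the $L^2$-spaces unitarily by means of the volume
densities. Then $u$ and $\gamma$ are independent of $x$. The unitary $T_x=e_++S_0(x_0)S_0(x)e_-$ conjugates $S_0(x)$
into $S_0(x_0)$. Conjugate by $T_{x_0+\chi(u)(x-x_0)}$, and then by $e^{-\theta J_0}$, where $J_0$ is defined like $J$
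with $S_0(x_0)$ in place of $S$. These scalar unitaries are smooth families of bounded operators on $L^2$ and on $H^1$.
They make the domain independent of $(x,\theta)$. This proves (1) and (2), with any $q>n$.

In the trivialization $\nabla^E$ differs from the exterior derivative by a zero order term and a one-form with values in
vertical vector fields. These vector fields are tangent to the slices of the collar and vanish at $x_0$. The remaining
parts of $\omega$ and their adjoints preserve $H^1$. Near the cut the $d\theta$-component of $\omega$ is zero, and the
other components commute with $S_0(x_0)$ and are independent of $u$, because $A'$ is adapted. Thus $\omega$ preserves
the boundary condition, and (3) follows.

For the same reason no boundary terms occur when $A^2$ is computed on smooth sections in the domain. These are dense in
$\HH^1$. In the original picture $A^2-D^2$ is an operator of first order, which gives (4).

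A smooth operator of finite rank is absorbed into $V_1$, and its supercommutator with the positive degree part of $A$ is
bounded. Rescaling multiplies homogeneous parts by powers of $t$. This proves the remaining assertions.
\end{proof}

\section{Heat semigroups}

\begin{prop}\label{heat}
Let $A$ be as in Lemma~\ref{model}. The following holds locally uniformly on $Y$.
\begin{enumerate}
\item If $D-\lambda$ is invertible on the Hilbert module, then $(D-\lambda)^{-1}$ is smooth with values in
$B(\HH,\HH^1)_\Omega$ and $B(\HH^{-1},\HH)_\Omega$.
\item For large $z$ with $|\arg z|\ge\pi/4$ the resolvent $G=(z-A^2)^{-1}$ exists. It is $O(|z|^{-1})$ in
$B(\HH)_\Omega$ and $O(|z|^{-1/2})$ in $B(\HH,\HH^1)_\Omega$. It is bounded in $\LL^q(\HH,\HH^1)_\Omega$ and in
$B(\HH^{-1},\HH^1)_\Omega$.
\item For $t>0$ the operator $e^{-tA^2}$ is smooth with values in $\LL^1(\HH^{-1},\HH^1)_\Omega$. Each derivative is
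bounded by a power of $1/t$ for $t\to0$. If $D$ is invertible, each derivative decays exponentially for $t\to\infty$.
\item The form $\Trs e^{-A^2}$ is closed modulo supercommutators.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $|\operatorname{Im}\lambda|>2\|V_1\|$ the Neumann series in $V_1(D_0-\lambda)^{-1}$ converges in the tensor
product. So $r(\lambda)=e(D_0+V_1-\lambda)^{-1}$ satisfies the same bounds as the scalar resolvent, up to a constant. Fix
such a value $\lambda_0$. For general $\lambda$ we must invert $1+C$, where $C=(\lambda_0-\lambda)r(\lambda_0)$ lies in the
projective tensor product of the compact operators with $\A_i$. By assumption $1+C$ is invertible over $\A$.

We argue as in \cite[\S6.1]{lo2}. Write $C=C_0+C_1$, where $\|C_1\|<1$ and $C_0=C_0\Pi$ for a scalar projection $\Pi$ of
finite rank. Then $1+C=(1+C_1)(1+C')$ with $C'=C'\Pi$. The second factor is invertible if and only if the finite matrix
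$\Pi(1+C')\Pi$ is. This matrix is invertible over $\A$, hence over $\A_i$. Smoothness follows from that of inversion. The
statement for $\HH^{-1}$ follows by taking adjoints.

(2) The operator $g=(z-D^2)^{-1}=-r(\sqrt z)r(-\sqrt z)$ satisfies the four bounds. Since $\Theta$ has positive form
degree, the sum
\begin{equation}\label{G}
G=\sum_kg(\Theta g)^k
\end{equation}
is finite. By Lemma~\ref{model}(4) it satisfies the same bounds.

(3) By (1) and \eqref{G} the resolvent $G$ exists outside the spectrum of $D^2$. Define
$e^{-tA^2}=\frac1{2\pi i}\int e^{-tz}G\,dz$, along a contour around this spectrum that ends in the rays $\arg z=\pm\pi/4$.
This is a semigroup with values in $\LL^q(\HH)_\Omega$ and in $B(\HH^{-1},\HH^1)_\Omega$. Writing it as a product of
sufficiently many factors shows that it is of trace class. A derivative of $G$ along $Y$ is $G\,\partial(A^2)\,G$, with
$\partial(A^2)\in B(\HH^1,\HH^{-1})_\Omega$. Hence all derivatives of $G$ are bounded in $B(\HH^{-1},\HH^1)_\Omega$. This
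gives smoothness and the bounds for $t\to0$. If $D$ is invertible, the contour can be chosen in a half plane
$\operatorname{Re}z\ge c>0$.

(4) Write $A=\nabla+\alpha$ with $\nabla=e\,d\,e$. The Leibniz rule gives $[\nabla,A^2]=-[\alpha,A^2-\alpha^2]$ in
$B(\HH^1,\HH^{-1})_\Omega$. At $y_0$ the operator $\alpha G$ maps $\HH$ to $\HH^1$, by \eqref{G} and Lemma~\ref{model}(3).
So $\alpha^3G$ is defined there, and
$$[\nabla,G]=G[\nabla,A^2]G=-G[\alpha,A^2]G=-[\alpha,G]\ .$$
Therefore $d\Trs e^{-A^2}=-\Trs[\alpha,e^{-A^2}]$ at $y_0$. By (3) this vanishes modulo supercommutators. The point $y_0$
was arbitrary.
\end{proof}

\backmatter

\end{document}
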